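\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=30truemm]{geometry}

\title{Minimal model program and finite generation along the stable base locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{stepa}{Step}
\newtheorem{stepb}{Step}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Nlc}{Nlc}

\begin{document}

\begin{abstract}
Let $D$ be a $\Q$-Cartier $\Q$-divisor on a normal projective variety, with stable base locus $\B(D)$. We prove that the section ring of $D$ is finitely generated if a neighborhood $U$ of $\B(D)$ carries a klt pair $(U,\Delta)$ such that the restriction of $D-(K_U+\Delta)$ to $\B(D)$ is ample. Nothing is assumed elsewhere, either on singularities or on positivity. We also prove a version for a single connected component of $\B(D)$, and a base point free theorem of the same kind for lc pairs.
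\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\mathbb{C}$.

\subsection{Finite generation and base loci}

Let $D$ be a $\Q$-Cartier $\Q$-divisor on a normal projective variety $X$. Two quite different criteria ensure that the section ring
$$R(X,D)=\bigoplus_{m\geq 0}H^0(X,\OO_X(\lfloor mD\rfloor))$$
is finitely generated. The theorem of Zariski and Fujita (\cite{zariski}, \cite{fujita}) looks only at the base locus: a divisor which is ample on its base locus is semi-ample. It is confined to nef divisors. The theorem of Birkar--Cascini--Hacon--M\textsuperscript{c}Kernan \cite{bchm} does not require nefness, but its two hypotheses are global. There must be a pair $(X,\Delta)$ which is Kawamata log terminal (klt) everywhere, and $D-(K_X+\Delta)$ must be ample on $X$.

Hashizume \cite{has-normal} localized the first hypothesis. By \cite[Corollary 1.4]{has-normal}, if $\Delta$ is effective and $D-(K_X+\Delta)$ is ample on $X$, then it is enough that $(X,\Delta)$ be log canonical (lc) near the stable base locus $\B(D)$. The second hypothesis remains global there. It also remains global in the recent termination theorems of Hashizume \cite{has-full} and Hu--Huang \cite{huhuang}, and in the existence theorem for minimal models of generalized pairs \cite{openai}, where the nef part is nef on a whole birational model of $X$.

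A minimal model program (MMP) for $D$ only contracts curves in the stable base locus. This suggests the following question.

\begin{ques}\label{ques}
Does $D$ have a good minimal model if both the condition on singularities and the condition on positivity are imposed only along $\B(D)$?
\end{ques}

The positivity is harder to localize than the singularities. A divisor which is ample on $\B(D)$ need not be pseudo-effective, so it cannot be put into the boundary. Hence the vanishing theorems, the cone theorem, and the base point free theorem do not apply to $D$ as they stand.

\subsection{Results}

We say that a $\Q$-Cartier $\Q$-divisor defined near a closed subset $W\subset X$ is \emph{ample on $W$} (resp.~\emph{nef on $W$}) if its restriction to the reduced scheme $W$ is so. Our main result answers Question \ref{ques} for klt pairs.

\begin{thm}[cf.~Theorem \ref{thm-main}]\label{thm-intro}
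Let $X$ be a normal projective variety and let $D$ be a $\Q$-Cartier $\Q$-divisor on $X$. Suppose that there are an open subset $U\supset \B(D)$ and a $\Q$-divisor $\Delta\geq0$ on $U$ such that
\begin{itemize}
\item $(U,\Delta)$ is klt, and
\item $D-(K_U+\Delta)$ is ample on $\B(D)$.
\end{itemize}
Then $R(X,D)$ is finitely generated. Moreover, if $\B(D)\neq X$, then the pullback of $D$ to some birational model of $X$ has a good minimal model.
\end{thm}

The connected components of $\B(D)$ can be treated one at a time, however badly $D$ behaves along the others.

\begin{thm}\label{thm-local}
Let $X$ be a normal projective variety and let $D$ be a $\Q$-Cartier $\Q$-divisor on $X$ with $\B(D)\neq X$. Let $W$ be a union of connected components of $\B(D)$. Suppose that an open subset $U\supset W$ carries a klt pair $(U,\Delta)$ such that $D-(K_U+\Delta)$ is ample on $W$. Then there are a resolution $h\colon \widetilde{X}\to X$ and an effective $\Q$-divisor $E$ on $\widetilde{X}$ such that, for every sufficiently divisible $k>0$, the base ideal of $|kh^*D|$ is equal to $\OO_{\widetilde{X}}(-kE)$ near $h^{-1}(W)$.
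\end{thm}

For example, let $(X,\Delta)$ be a projective normal pair with arbitrary singularities and let $A$ be an ample $\Q$-divisor with $\B(K_X+\Delta+A)\neq X$. Then $K_X+\Delta+A$ birationally has a Zariski decomposition near each connected component of its stable base locus that avoids the non-klt locus. Globally it need not have a minimal model (\cite[Section 6]{has-normal}).

For nef divisors we can allow lc singularities.

\begin{thm}\label{thm-bpf}
Let $X$ be a normal projective variety and let $D$ be a nef $\Q$-Cartier $\Q$-divisor on $X$. Suppose that an open subset $U\supset\B(D)$ carries an lc pair $(U,\Delta)$ such that $D-(K_U+\Delta)$ is ample on $\B(D)$. Then $D$ is semi-ample.
\end{thm}

Theorem \ref{thm-intro} has the following corollaries. The first two concern divisors which have no global relation to the canonical divisor.

\begin{cor}\label{cor-negative}
Let $(X,\Delta)$ be a projective klt pair and let $D$ be a $\Q$-Cartier $\Q$-divisor on $X$. Then $R(X,D)$ is finitely generated in each of the following cases.
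\begin{itemize}
\item $-(K_X+\Delta)$ is ample on $\B(D)$.
\item $D$ is big and $aD-(K_X+\Delta)$ is nef on $\B(D)$ for some rational number $a\geq0$. This includes the case where $D$ is big and $K_X+\Delta$ is numerically trivial on $\B(D)$.
\end{itemize}
\end{cor}

The next corollary is a positive case of Zariski's form of Hilbert's fourteenth problem.

\begin{cor}\label{cor-hilbert}
Let $(X,\Delta)$ be a projective klt pair and let $E$ be an effective $\Q$-Cartier divisor such that $-(K_X+\Delta)$ is ample on $\Supp E$. Then $R(X,E)$ and the ring of regular functions on $X\setminus\Supp E$ are finitely generated. In particular, this holds whenever $E$ is a smooth Fano divisor in a smooth projective variety $X$.
\end{cor}

\begin{cor}\label{cor-multi}
Let $D_1,\dots,D_r$ be $\Q$-Cartier $\Q$-divisors on a normal projective variety $X$, and put $W=\bigcup_j\B(D_j)$. Suppose that an open subset $U\supset W$ carries a klt pair $(U,\Delta)$ such that every $D_j-(K_U+\Delta)$ is ample on $W$. Then, for sufficiently divisible $m>0$, the ring
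$$\bigoplus_{k_1,\dots,k_r\geq0}H^0\bigl(X,\OO_X(k_1mD_1+\dots+k_rmD_r)\bigr)$$
is finitely generated.
\end{cor}

We note two limits of these results. First, by perturbing $\Delta$, Theorem \ref{thm-intro} extends to lc pairs $(U,\Delta)$ when $U$ carries some klt pair, but we do not prove it for all lc pairs. Thus it does not contain the lc case of \cite{has-normal}. Second, we construct one MMP that terminates, and we make no claim about the termination of arbitrary sequences of flips.

\subsection{Structure of this paper and idea of proofs}

In Section \ref{sec-prelim}, we fix notation and state the known results that we use.

In Section \ref{sec-bpf}, we prove Theorem \ref{thm-bpf}. The main point is Lemma \ref{lem-fujita}: if $N$ is nef and $L$ is ample on $\B(N)$, then some $L+kN$ has no stable base points on $\B(N)$. Its proof adapts the method of graded cohomology modules from \cite{zariski} and \cite{fujita}. The lemma trades the lack of global positivity for bad singularities away from $\B(N)$, and Fujino's base point free theorem for normal pairs allows such singularities.

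In Section \ref{sec-mmp}, we run an MMP for $D=K_Y+B+L$, where $L$ is ample only on a closed subset $W$. We keep $L$ as a b-divisor, as in the theory of generalized pairs \cite{bz}, although it is not nef. To contract an extremal ray, we add to $L$ a large multiple of a nef divisor which vanishes on the ray. This makes $L$ nef and changes neither the singularities nor the degrees on the ray. We then prove special termination along divisors contained in $W$, where $L$ is ample.

In Section \ref{sec-main}, we prove Theorem \ref{thm-intro} and its consequences. The plan is that of \cite[Section 5]{bchm} and \cite[Section 4]{has-normal}: the fixed part of $D$ is added to the boundary, and the mobile part is used for scaling. This plan suits our problem because special termination is needed only along the fixed part, which lies over $\B(D)$.

In Section \ref{sec-examples}, we discuss the hypotheses with some examples.

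\section{Preliminaries}\label{sec-prelim}

Divisors have rational coefficients unless they are called $\R$-divisors. A \emph{sub pair} $(X,\Delta)$ is a normal variety with a $\Q$-divisor such that $K_X+\Delta$ is $\Q$-Cartier. It is a \emph{normal pair} if $\Delta\geq0$. For klt, plt, dlt, and lc pairs we follow \cite{km}, and we write \emph{sub klt} or \emph{sub lc} when negative coefficients are allowed. We freely use the negativity lemma, the cone and contraction theorem, and the existence of klt flips and of minimal models for klt pairs over a birational base (\cite{km}, \cite{bchm}).

The stable base locus $\B(D)$ is the intersection of the supports of all effective $\Q$-divisors that are $\Q$-linearly equivalent to $D$. If $D$ is $\Q$-Cartier, then $\B(D)=\Bs|mD|$ for sufficiently divisible $m$, and $\B(f^*D)=f^{-1}(\B(D))$ for every birational morphism $f$ of normal projective varieties.

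\begin{defn}[Good minimal model]
Let $\phi\colon Y\dashrightarrow Y'$ be a birational contraction of normal projective varieties and let $D$ be a $\Q$-Cartier $\Q$-divisor on $Y$. We call $\phi$ a \emph{good minimal model of $D$} if $D'=\phi_*D$ is semi-ample and, for a common resolution $p\colon \Gamma\to Y$ and $q\colon\Gamma\to Y'$, the divisor $p^*D-q^*D'$ is effective and $q$-exceptional.
\end{defn}

In this situation $R(Y,D)$ and $R(Y',D')$ have a common Veronese subring. Hence $R(Y,D)$ is finitely generated.

\begin{thm}[{\cite[Theorem 13.1]{fujino-fund}}]\label{thm-fujino}
Let $(X,\Delta)$ be a projective normal pair with non-lc subscheme $\Nlc(X,\Delta)$, and let $D$ be a nef Cartier divisor. Suppose that $aD-(K_X+\Delta)$ is ample for some $a>0$ and that $\OO_{\Nlc(X,\Delta)}(mD)$ is globally generated for all $m\gg0$. Then $\OO_X(mD)$ is globally generated for all $m\gg0$.
\end{thm}

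\begin{thm}[{\cite[Theorem 1.1]{has-full}, see also \cite[Theorem 1.1]{huhuang}}]\label{thm-termination}
Let $(X,\Delta)$ be a projective $\Q$-factorial klt pair such that $\Delta$ is big. Then every $(K_X+\Delta)$-MMP terminates.
\end{thm}

\begin{prop}[{\cite[Proposition 4.1]{has-normal}}]\label{prop-model}
Let $(X,\Delta)$ be a projective klt pair and let $D$ be a $\Q$-Cartier $\Q$-divisor with $\B(D)\neq X$. Then there are a projective birational morphism $f\colon Y\to X$, a $\Q$-factorial dlt pair $(Y,B)$, and $\Q$-divisors $P$ and $N$ on $Y$ such that
\begin{itemize}
\item $f^*D\sim_\Q P+N$, where $P$ is semi-ample and $N$ is effective,
\item $\Supp N=\Supp\lfloor B\rfloor=f^{-1}(\B(D))$, and this set contains every $f$-exceptional divisor, and
\item $B=f_*^{-1}\Delta$ outside $\Supp N$.
\end{itemize}
\end{prop}

This is the klt case of the cited proposition, except that $P$ and $N$ are $\R$-divisors there. To make them rational, write $f^*D$ as a real combination of free Cartier divisors, components of $N$, and principal divisors, with positive coefficients on the first two kinds. This is a rational linear condition on the coefficients, so there is a nearby rational solution.

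\section{Base point free theorem along the stable base locus}\label{sec-bpf}

In this section we prove Theorem \ref{thm-bpf}, in a form that also applies at the end of an MMP.

\begin{lem}\label{lem-fujita}
Let $Y$ be a normal projective variety, let $N$ and $L$ be $\Q$-Cartier $\Q$-divisors on $Y$, and put $T=\B(N)$. Suppose that $N$ is nef on $T$ and $L$ is ample on $T$. Then $\B(L+kN)\cap T=\emptyset$ for some positive rational number $k$.
\end{lem}

\begin{proof}
After taking multiples, $N$ and $L$ are Cartier and $\Bs|N|=T$. Put $V=H^0(Y,\OO_Y(N))$, and let $S$ be the symmetric algebra of $V$. For a coherent sheaf $\mathcal{F}$ on $Y$, consider the graded $S$-modules
$$M^i_a(\mathcal{F})=\bigoplus_{k\geq0}H^i\bigl(Y,\mathcal{F}\otimes\OO_Y(aL+kN)\bigr).$$
We claim that, for all $a$ large enough depending on $\mathcal{F}$, the module $M^i_a(\mathcal{F})$ is finitely generated for every $i>0$.

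We use induction on the dimension of $\Supp\mathcal{F}$. Since $S$ is noetherian, the claim is stable under extensions of sheaves. Hence we may assume that $\mathcal{F}$ is a torsion free sheaf on a closed subvariety $Y_1\subset Y$. If $Y_1\subset T$, then $L$ is ample and $N$ is nef on $Y_1$. In this case $M^i_a(\mathcal{F})=0$ for $i>0$ and $a\gg0$ by Fujita's vanishing theorem \cite[Theorem 1.4.35]{lazarsfeld}. Otherwise, some $s\in V$ does not vanish identically on $Y_1$, and we have an exact sequence
$$0\longrightarrow\mathcal{F}\otimes\OO_Y(-N)\overset{s}{\longrightarrow}\mathcal{F}\longrightarrow\mathcal{G}\longrightarrow0$$
with $\dim\Supp\mathcal{G}<\dim Y_1$. The part of positive degree of $M^i_a(\mathcal{F})/sM^i_a(\mathcal{F})$ is an $S$-submodule of $M^i_a(\mathcal{G})$, and the part of degree zero is finite dimensional. So this quotient is finitely generated for $i>0$ and $a\gg0$. The graded Nakayama lemma proves the claim.

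Give $T$ the reduced structure and let $\mathcal{I}_T$ be its ideal sheaf. Fix $a>0$ so large that $M^1_a(\mathcal{I}_T)$ is finitely generated and $\OO_T(aL+kN)$ is globally generated for every $k\geq0$. The second condition can be achieved by Fujita's vanishing theorem and Castelnuovo--Mumford regularity on $T$. The cokernel of the restriction map
$$M^0_a(\OO_Y)\longrightarrow M^0_a(\OO_T)$$
is a submodule of $M^1_a(\mathcal{I}_T)$, so it is finitely generated. It is annihilated by $V$, because all elements of $V$ vanish on $T$. Therefore it is finite dimensional. Thus, for $k\gg0$, every section of $\OO_T(aL+kN)$ extends to $Y$, and $|aL+kN|$ has no base point on $T$.
\end{proof}

\begin{prop}\label{prop-bpf}
Let $q\colon\Gamma\to X$ be a birational morphism of normal projective varieties and let $D$ be a nef $\Q$-Cartier $\Q$-divisor on $X$. Put $T=q^{-1}(\B(D))$. Let $(\Gamma,B_\Gamma)$ be a sub pair such that
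\begin{itemize}
\item $q_*B_\Gamma\geq0$ and $(\Gamma,B_\Gamma)$ is sub lc near $T$, and
\item $L:=q^*D-(K_\Gamma+B_\Gamma)$ is ample on $T$.
\end{itemize}
Then $D$ is semi-ample.
\end{prop}

\begin{proof}
Take an ample $\Q$-divisor $H$ on $X$ so small that $L-q^*H$ is ample on $T$. By Lemma \ref{lem-fujita}, there is a rational number $k>0$ such that $\B(L-q^*H+kq^*D)$ is disjoint from $T$. By Bertini's theorem, we can find an effective $G\sim_\Q L-q^*H+kq^*D$ such that $(\Gamma,B_\Gamma+G)$ is sub lc near $T$. Then
$$K_\Gamma+B_\Gamma+G\sim_\Q q^*\bigl((k+1)D-H\bigr).$$
Put $\Theta=q_*(B_\Gamma+G)\geq0$. It follows that $(X,\Theta)$ is a normal pair with
$$q^*(K_X+\Theta)=K_\Gamma+B_\Gamma+G\qquad\text{and}\qquad (k+1)D-(K_X+\Theta)\sim_\Q H.$$
In particular $\Nlc(X,\Theta)$ is disjoint from $\B(D)$. Theorem \ref{thm-fujino} applies to a Cartier multiple $mD$ with $\Bs|mD|=\B(D)$, and it shows that $D$ is semi-ample.
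\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bpf}]
Let $\overline{\Delta}$ be the closure of $\Delta$ in $X$, and choose $r>0$ such that $r(K_U+\Delta)$ is Cartier. Let $q\colon\Gamma\to X$ be the normalized blow-up of the rank one sheaf $\OO_X(r(K_X+\overline{\Delta}))$. Then $q$ is an isomorphism over $U$. The pullback of this sheaf modulo torsion is invertible, and it has the form $\OO_\Gamma(r(K_\Gamma+B_\Gamma))$ with $q_*B_\Gamma=\overline{\Delta}$. Now apply Proposition \ref{prop-bpf}.
\end{proof}

\section{Running minimal model program}\label{sec-mmp}

In this section we fix a $\Q$-factorial normal projective variety $Y_0$ of dimension $n$, a closed subset $W_0\subsetneq Y_0$, and a $\Q$-divisor $D$ on $Y_0$. We put $V=Y_0\setminus W_0$.

\subsection{Construction of steps}

\begin{defn}[Admissible boundary, MMP inside $W_0$]
A boundary $B$ on $Y_0$ is \emph{admissible} if $D-(K_{Y_0}+B)$ is ample on $W_0$.

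A \emph{$D$-MMP inside $W_0$} is a sequence
$$Y_0\dashrightarrow Y_1\dashrightarrow\cdots\dashrightarrow Y_i\dashrightarrow\cdots$$
of $\Q$-factorial normal projective varieties, each map being the divisorial contraction or the $D_i$-flip of a $D_i$-negative extremal ray whose exceptional locus is disjoint from $V$. Here $D_i$ is the birational transform of $D$, and $V$ is regarded inductively as an open subset of $Y_i$. We put $W_i=Y_i\setminus V$.
\end{defn}

Admissibility is preserved by small changes of the coefficients of $B$.

\begin{rem}\label{rem-setup}
Let $B$ be admissible and put $L=D-(K_{Y_0}+B)$. Let $Y_i$ occur in a $D$-MMP inside $W_0$, and let $p\colon\Gamma\to Y_0$ and $q\colon\Gamma\to Y_i$ be compatible birational morphisms from a normal projective variety. Then $p^{-1}(W_0)=q^{-1}(W_i)$. A curve contracted by $q$ is either contracted by $p$ or mapped into $W_0$. Hence $p^*L$ is nef over $Y_i$.

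We define $B^{(i)}_\Gamma$ by
\begin{equation}\label{eq-crepant}
K_\Gamma+B^{(i)}_\Gamma+p^*L=q^*D_i.
\end{equation}
The divisor $p^*D-q^*D_i$ is effective and $q$-exceptional. Therefore
$$K_\Gamma+B^{(i)}_\Gamma\leq p^*(K_{Y_0}+B),$$
and $q_*B^{(i)}_\Gamma$ is the birational transform $B_i\geq0$ of $B$. In particular, if $(Y_0,B)$ is klt, then $(\Gamma,B^{(i)}_\Gamma)$ is sub klt. In the language of \cite{bz}, $B_i$ and $p^*L$ define a generalized pair on $Y_i$ over the base $Y_i$, but not necessarily over a point.
\end{rem}

\begin{lem}\label{lem-step}
Suppose that $(Y_0,B)$ is klt for some admissible $B$, and let $Y_i$ occur in a $D$-MMP inside $W_0$. Let $G$ be a $\Q$-divisor on $Y_i$ with $\B(G)\subset W_i$, and let $H$ be an ample $\R$-divisor such that $G+H$ is nef. Let $R$ be an extremal ray of $\overline{\rm NE}(Y_i)$ such that
$$(G+H)\cdot R=0\qquad\text{and}\qquad D_i\cdot R<0.$$
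Then the following statements hold.
\begin{itemize}
\item $R$ defines a next step of the $D$-MMP inside $W_0$.
\item $R$ is spanned by a curve $C$ with $-D_i\cdot C\leq4n$.
\item A Cartier divisor of degree zero on $R$ is linearly equivalent to the pullback of a Cartier divisor under the contraction of $R$.
\end{itemize}
\end{lem}

\begin{proof}
We use the notation of Remark \ref{rem-setup}, with $\Gamma$ the normalization of the graph of $Y_0\dashrightarrow Y_i$. Then $q$ is an isomorphism over $V$.

We first show that $p^*L+kq^*(G+H)$ is nef for $k\gg0$. Choose $l>0$ such that $lL$ is Cartier. The coherent sheaf $q_*\OO_\Gamma(lp^*L)$ becomes globally generated after tensoring with a sufficiently ample line bundle. Hence, for $k\gg0$, the divisor $p^*L+kq^*H$ has nonnegative degree on every curve meeting $V$. The same holds for $q^*G$, since $\B(G)\cap V=\emptyset$. Every other curve lies in $p^{-1}(W_0)$, where both $p^*L$ and $q^*(G+H)$ are nef. This proves the assertion.

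Fix such a $k$. Choose $\delta>0$ such that $(\frac12D_i+\delta H)\cdot R\leq0$. The $\R$-divisor
$$p^*L+kq^*(G+H)+\delta q^*H$$
is nef and big. So it is $\R$-linearly equivalent to an effective $\R$-divisor $\Lambda$ such that $(\Gamma,B^{(i)}_\Gamma+\Lambda)$ is sub klt. Put $\Theta=q_*(B^{(i)}_\Gamma+\Lambda)$. By \eqref{eq-crepant}, $(Y_i,\Theta)$ is a klt pair with real coefficients and
$$K_{Y_i}+\Theta\sim_\R D_i+k(G+H)+\delta H.$$
Thus $(K_{Y_i}+\Theta)\cdot z\leq\frac12D_i\cdot z<0$ for every nonzero $z\in R$.

The contraction theorem gives the contraction of $R$ and the last assertion. By \cite{kawamata}, $R$ is spanned by a curve $C$ with $-(K_{Y_i}+\Theta)\cdot C\leq2n$, and so $-D_i\cdot C\leq4n$. Since $G\cdot R<0$, all contracted curves lie in $W_i$. Hence the contraction is birational and its exceptional locus is disjoint from $V$. If it is small, then its $(K_{Y_i}+\Theta)$-flip exists. This is also the $D_i$-flip, because the relative Picard number is one.
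\end{proof}

\begin{lem}\label{lem-end}
Suppose that $(Y_0,B)$ is klt for some admissible $B$, and let $Y_i$ occur in a $D$-MMP inside $W_0$. If $D_i$ is nef and $\B(D_i)\subset W_i$, then $D_i$ is semi-ample.
\end{lem}

\begin{proof}
We use the notation of Remark \ref{rem-setup}. Take an effective Cartier divisor $F$ on $\Gamma$ such that $-F$ is $p$-ample. For a small rational number $\epsilon>0$, the sub pair $(\Gamma,B^{(i)}_\Gamma+\epsilon F)$ is sub klt, and
$$q^*D_i-(K_\Gamma+B^{(i)}_\Gamma+\epsilon F)=p^*L-\epsilon F$$
is ample on $p^{-1}(W_0)$. This set contains $q^{-1}(\B(D_i))$, so Proposition \ref{prop-bpf} applies.
\end{proof}

\subsection{Special termination}

The following argument is Shokurov's special termination (see \cite{fujino-special}), arranged as in \cite[Lemma 2.3 and Lemma 4.1]{huhuang}. We give the details because $L$ is not nef.

\begin{prop}\label{prop-special}
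Let $S\subset W_0$ be a prime divisor. Suppose that there is an admissible $B$ such that $(Y_0,B)$ is plt and $\lfloor B\rfloor=S$. Then, in any $D$-MMP inside $W_0$, only finitely many steps contract a curve contained in the birational transform $S_i$ of $S$.
\end{prop}

\begin{proof}
We may assume that the MMP is infinite and that $S$ is never contracted. For $i\gg0$, the $i$-th step is a flip $Y_i\to Z_i\leftarrow Y_{i+1}$. Let $C_i\subset Z_i$ be the image of the flipping locus.

\begin{stepa}
In this step we apply adjunction to $S_i$.

In Remark \ref{rem-setup}, let $\Gamma$ be a sufficiently high log resolution, and let $S_\Gamma\subset\Gamma$ be the birational transform of $S$. Let $L_i$ be the birational transform of $L$ on $Y_i$. As $p^*L$ is nef over $Y_i$, the negativity lemma gives $q^*L_i\geq p^*L$. Hence
$$q^*(K_{Y_i}+B_i)\leq K_\Gamma+B^{(i)}_\Gamma\leq p^*(K_{Y_0}+B).$$
So $(Y_i,B_i)$ is plt, and $S_i$ is normal.

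Put $\Theta^{(i)}=(B^{(i)}_\Gamma-S_\Gamma)|_{S_\Gamma}$. For a prime divisor $G$ over $S$, let $b_i(G)$ be the log discrepancy of $G$ with respect to $(S_\Gamma,\Theta^{(i)})$. It does not depend on $\Gamma$, and it has the following properties.
\begin{enumerate}
\item[(a)] $b_0(G)$ is the log discrepancy with respect to the klt pair $(S,{\rm Diff}_S(B-S))$. Hence $b_0>0$, and only finitely many $G$ satisfy $b_0(G)<1$ (\cite[Proposition 2.36]{km}).
\item[(b)] $b_i(G)\leq b_{i+1}(G)$. For a flip, the inequality is strict exactly when the center of $G$ on $Z_i$ lies in $C_i$. Indeed, on a common resolution, the pullback of $D_i$ minus the pullback of $D_{i+1}$ is effective and does not contain $S_\Gamma$. For a flip, its support is the whole inverse image of $C_i$ (cf.~\cite[Lemma 3.38]{km}, \cite[Lemma 2.1]{huhuang}).
\item[(c)] If $G$ is a divisor on $S_i$, then $1-b_i(G)$ belongs to a subset of $[0,1]$ which satisfies the descending chain condition and does not depend on $i$. This is divisorial adjunction for generalized pairs (\cite[Remark 4.8 and Proposition 4.9]{bz}), applied over the base $Y_i$. The set depends only on $n$, the coefficients of $B$, and the Cartier index of $L$ on $Y_0$.
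\end{enumerate}
\end{stepa}

\begin{stepa}
In this step we show that, for $i\gg0$, no divisor on $S_{i+1}$ maps into $C_i$.

If $G$ is such a divisor, then (b) and (c) give
$$b_0(G)\leq b_i(G)<b_{i+1}(G)\leq1.$$
By (a), there are only finitely many candidates for $G$. For a fixed $G$, the numbers $1-b_{i+1}(G)$ at the indices in question strictly decrease. By (c), there are only finitely many such indices.

Fix $j$ such that, for every $i\geq j$, the $i$-th step is a flip and there is no such divisor. For $i\geq j$, let $T_i$ be the normalization of the image of $S_i$ in $Z_i$. We have birational morphisms $S_i\to T_i\leftarrow S_{i+1}$. The pullbacks of $D_i|_{S_i}$ and $D_{i+1}|_{S_{i+1}}$ to a common resolution differ by an effective divisor exceptional over $S_{i+1}$, and $D_{i+1}|_{S_{i+1}}$ is ample over $T_i$. Therefore $S_{i+1}$ is the ample model of $D_i|_{S_i}$ over $T_i$.
\end{stepa}

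\begin{stepa}
In this step we construct an MMP for a klt pair with big boundary.

Take $\Gamma$ as in Step 1 for $i=j$. Since $S\subset W_0$, the divisor $L|_S$ is ample, and so $(p^*L)|_{S_\Gamma}$ is semi-ample and big. Choose an effective $\Lambda\sim_\Q(p^*L)|_{S_\Gamma}$ such that $(S_\Gamma,\Theta^{(j)}+\Lambda)$ is sub klt. Let $\Xi$ be the pushforward of $\Theta^{(j)}+\Lambda$ to $S_j$. By \eqref{eq-crepant} and (c), the pair $(S_j,\Xi)$ is klt, $\Xi$ is big, and
$$K_{S_j}+\Xi\sim_\Q D_j|_{S_j}.$$
Let $(\widetilde{S}_j,\widetilde{\Xi}_j)$ be a small $\Q$-factorialization of $(S_j,\Xi)$.

Suppose that we have a $\Q$-factorial klt pair $(\widetilde{S}_i,\widetilde{\Xi}_i)$ and a projective birational morphism $\widetilde{S}_i\to S_i$ such that $K_{\widetilde{S}_i}+\widetilde{\Xi}_i$ is $\Q$-linearly equivalent to the pullback of $D_i|_{S_i}$. Run a $(K_{\widetilde{S}_i}+\widetilde{\Xi}_i)$-MMP over $T_i$ with scaling of an ample divisor. It ends with a pair $(\widetilde{S}_{i+1},\widetilde{\Xi}_{i+1})$ whose log canonical divisor is semi-ample over $T_i$. By Step 2, there is an induced morphism $\widetilde{S}_{i+1}\to S_{i+1}$, and this log canonical divisor is $\Q$-linearly equivalent to the pullback of $D_{i+1}|_{S_{i+1}}$. So the construction continues.

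If $S_i$ contains a flipping curve, then $D_i|_{S_i}$ is not nef over $T_i$, and the MMP over $T_i$ has at least one step. Since each $T_i$ is projective, all these steps together form a $(K_{\widetilde{S}_j}+\widetilde{\Xi}_j)$-MMP. It is finite by Theorem \ref{thm-termination}.
\end{stepa}
Hence $S_i$ contains a flipping curve for only finitely many $i$.
\end{proof}

\section{Finite generation}\label{sec-main}

\subsection{Proof of main result}

We first treat the case where the fixed part is contained in the reduced boundary.

\begin{prop}\label{prop-mmp}
Let $(Y_0,B)$ be a projective $\Q$-factorial dlt pair of dimension $n$, and let $D\sim_\Q P+N$ be $\Q$-divisors on $Y_0$ such that
\begin{itemize}
\item $P$ is semi-ample, $N$ is effective, and $\Supp N\subset\Supp\lfloor B\rfloor$, and
\item $D-(K_{Y_0}+B)$ is ample on $W_0:=\Supp N$.
\end{itemize}
Then there is a finite $D$-MMP $Y_0\dashrightarrow Y_m$ inside $W_0$ such that $D_m$ is semi-ample.
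\end{prop}

\begin{proof}
Let $\epsilon>0$ be a small rational number. Then $B-\epsilon\lfloor B\rfloor$ is an admissible klt boundary. For each component $S$ of $N$, the divisor $B-\epsilon(\lfloor B\rfloor-S)$ is an admissible plt boundary with reduced part $S$. Hence all results of Section \ref{sec-mmp} are available. Write $P_i$ and $N_i$ for the birational transforms on a model $Y_i$ of a $D$-MMP inside $W_0$. Since $D+\mu P\sim_\Q(1+\mu)P+N$ has no stable base points on $V$, we have
$$\B(D_i+\mu P_i)\subset W_i\qquad\text{for every }\mu\in\Q_{\geq0}.$$

We will only contract extremal rays $R$ such that
\begin{equation}\label{eq-rays}
D_i\cdot R<0\qquad\text{and}\qquad P_i\cdot R\geq0.
\end{equation}
Such a ray satisfies $N_i\cdot R<0$, so its curves lie in a component of $N_i$. By Proposition \ref{prop-special}, every sequence of such steps is finite. It remains to choose the rays so that the sequence stops only when $D_i$ is nef. We do this in two stages.

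Choose $l>0$ such that $lP$ is Cartier, and put $\alpha=4nl$. Suppose that $lP_i$ is a nef Cartier divisor and that $D_i+\alpha P_i$ is not nef. Take an ample $\R$-divisor $H$ such that $D_i+\alpha P_i+H$ is nef but not ample, and an extremal ray $R$ on which it vanishes. Then $(D_i+\alpha P_i)\cdot R<0$, so \eqref{eq-rays} holds. By Lemma \ref{lem-step}, $R$ defines a next step, and it is spanned by a curve $C$ with
$$4n\,(lP_i\cdot C)=\alpha P_i\cdot C<-D_i\cdot C\leq4n.$$
Hence $P_i\cdot C=0$. By the last assertion of Lemma \ref{lem-step}, $lP_{i+1}$ is again a nef Cartier divisor. After finitely many such steps, $D_i+\alpha P_i$ is nef. This ends the first stage.

Now suppose that $D_i+\lambda P_i$ is nef for some $\lambda\geq0$, and take the smallest such $\lambda$. Assume that $\lambda>0$. Let $\mu\in(\lambda/2,\lambda)$ be rational. Then $D_i+\mu P_i$ is not nef. Take an ample $\R$-divisor $H$ such that $D_i+\mu P_i+H$ is nef but not ample, and an extremal ray $R$ on which it vanishes. We have
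$$(D_i+\mu P_i)\cdot R<0\leq(D_i+\lambda P_i)\cdot R.$$
Hence $P_i\cdot R>0$ and $D_i\cdot R<0$. By Lemma \ref{lem-step}, $R$ defines a next step, and it is spanned by a curve $C$ with
$$-D_i\cdot C\leq4n\qquad\text{and}\qquad\mu<\frac{-D_i\cdot C}{P_i\cdot C}\leq\lambda.$$
Choose $e>0$ such that $eD_i$ and $eP_i$ are Cartier. The ratio above is a quotient of positive integers with numerator at most $4ne$. Only finitely many such quotients exceed $\lambda/2$. So, if $\mu$ is close enough to $\lambda$, the ratio equals $\lambda$. We perform the step given by such a $\mu$. It satisfies \eqref{eq-rays}, and $D_{i+1}+\lambda P_{i+1}$ is nef because $(D_i+\lambda P_i)\cdot R=0$. Thus we can repeat the construction.

After finitely many steps we have $\lambda=0$, that is, $D_m$ is nef. By Lemma \ref{lem-end}, it is semi-ample.
\end{proof}

\begin{thm}\label{thm-main}
Let $X$ be a normal projective variety and let $D$ be a $\Q$-Cartier $\Q$-divisor on $X$ with $\B(D)\neq X$. Suppose that an open subset $U\supset\B(D)$ carries a klt pair $(U,\Delta)$ such that $D-(K_U+\Delta)$ is ample on $\B(D)$. Then there exist a projective birational morphism $f\colon Y\to X$ from a normal variety and a good minimal model $\phi\colon Y\dashrightarrow Y'$ of $f^*D$ such that $\phi$ restricts to an open immersion on $Y\setminus f^{-1}(\B(D))$.
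\end{thm}

\begin{proof}
We may replace $X$ by a higher birational model and $D$ by its pullback, provided that the hypothesis is preserved.

\begin{stepb}
In this step we reduce to the case where $U=X$ and $X$ is $\Q$-factorial.

Take a log resolution of $X$ and the closure of $\Delta$. Equip it with the birational transform of this closure plus $(1-\epsilon)$ times the reduced exceptional divisor, where $\epsilon>0$ is rational and smaller than the log discrepancies of all its exceptional divisors over $U$. Let $(X_1,\Delta_1)$ be a minimal model of this klt pair over $X$, with structure morphism $g\colon X_1\to X$. By the negativity lemma, $K_{X_1}+\Delta_1=g^*(K_U+\Delta)$ over $U$.

Take an effective Cartier divisor $F_1$ such that $-F_1$ is $g$-ample. For a small rational number $\delta>0$, the pair $(X_1,\Delta_1+\delta F_1)$ is $\Q$-factorial klt, and $g^*D-(K_{X_1}+\Delta_1+\delta F_1)$ is ample on $g^{-1}(\B(D))=\B(g^*D)$. This gives the reduction.
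\end{stepb}

\begin{stepb}
In this step we construct $f$ and $\phi$.

Let $f\colon Y\to X$, $B$, $P$, and $N$ be as in Proposition \ref{prop-model}. Since $(X,\Delta)$ is klt, we have
$$K_Y+B=f^*(K_X+\Delta)+E_0$$
with $E_0\geq0$ and $\Supp E_0=\Supp N$. Since $X$ is $\Q$-factorial, there is an effective $f$-exceptional divisor $F$ such that $-F$ is $f$-ample. Its support is contained in $\Supp N$. For a small rational number $\epsilon>0$, put
$$E=E_0-\epsilon F\qquad\text{and}\qquad D_Y=f^*D+E.$$
Then $E\geq0$, $\Supp E=\Supp N$, and $D_Y\sim_\Q P+(N+E)$. Moreover,
$$D_Y-(K_Y+B)=f^*\bigl(D-(K_X+\Delta)\bigr)-\epsilon F$$
is ample on $f^{-1}(\B(D))=\Supp N$. By Proposition \ref{prop-mmp}, there is a $D_Y$-MMP $\phi\colon Y\dashrightarrow Y'$ inside $\Supp N$ such that $D':=\phi_*D_Y$ is semi-ample.
\end{stepb}

\begin{stepb}
In this step we prove that $\phi$ is a good minimal model of $f^*D$. The argument comes from \cite[Section 5]{bchm} (see also \cite[Proposition 3.4]{has-normal}).

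Take a common resolution $p\colon\Gamma\to Y$ and $q\colon\Gamma\to Y'$. We can write $p^*D_Y=q^*D'+G$ with $G$ effective and $q$-exceptional. The stable base locus of $M:=p_*q^*D'$ contains no divisor. Write
$$E-p_*G=E^+-E^-,$$
where $E^+$ and $E^-$ are effective and have no common component. Then $f^*D+E^+=M+E^-$. Hence no component of $E^+$ is contained in $\B(f^*D+E^+)$.

Suppose that $E^+\neq0$. Since $\Supp E^+\subset\Supp N$, there is a smallest number $t>0$ with $tN\geq E^+$. It is rational, and some component $S$ of $E^+$ does not occur in $tN-E^+$. The relation
$$(1+t)f^*D\sim_\Q(f^*D+E^+)+(tN-E^+)+tP$$
shows that $S\not\subset\B(f^*D)$. This contradicts $\B(f^*D)=\Supp N$.

Therefore $E\leq p_*G$. In particular $\phi$ contracts every component of $E$, so $D'=\phi_*f^*D$, and the divisor
$$p^*f^*D-q^*D'=G-p^*E$$
is $q$-exceptional. Its negative is nef over $Y$, and its pushforward to $Y$ is effective. Hence it is effective by the negativity lemma.
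\end{stepb}
By construction, $\phi$ is an open immersion outside $\Supp N=f^{-1}(\B(D))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-intro}]
If $\B(D)=X$, then $R(X,D)=\mathbb{C}$. Otherwise Theorem \ref{thm-main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}]
Put $W'=\B(D)\setminus W$. We may assume that $U\cap W'=\emptyset$. Choose $m>0$ such that $mD$ is Cartier and $\Bs|mD|=\B(D)$. The base ideal of $|mD|$ is a product $\mathfrak{b}\mathfrak{b}'$ of ideals with cosupports $W$ and $W'$. Let $g\colon X_1\to X$ be the normalized blow-up of $\mathfrak{b}'$, and write $\mathfrak{b}'\OO_{X_1}=\OO_{X_1}(-mF)$. We identify $U$ with $g^{-1}(U)$.

Put $D_1=g^*D-F$. Then $\B(D_1)\subset W$, and $D_1=D$ on $U$. So Theorem \ref{thm-main} applies to $D_1$. Let $f\colon Y\to X_1$ and $\phi\colon Y\dashrightarrow Y'$ be the resulting maps, and take a common resolution $p\colon\widetilde{X}\to Y$ and $q\colon\widetilde{X}\to Y'$. Then
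$$p^*f^*D_1=q^*D'+E,$$
where $D'$ is semi-ample and $E$ is effective and $q$-exceptional.

The support of $f^*F$ is complete, and it lies in the open set on which $\phi$ is an open immersion. Hence $F':=\phi_*f^*F$ is $\Q$-Cartier and $q^*F'=p^*f^*F$. With $h=g\circ f\circ p$, we obtain
$$h^*D=q^*(D'+F')+E.$$
For sufficiently divisible $k$, it follows that $|kh^*D|=q^*|k(D'+F')|+kE$. The base locus of $q^*|k(D'+F')|$ is contained in $\Supp q^*F'$, which is disjoint from $h^{-1}(W)$.
\end{proof}

\subsection{Proofs of corollaries}

\begin{proof}[Proof of Corollary \ref{cor-negative}]
Let $\epsilon>0$ be a small rational number. In the first case, $\epsilon D-(K_X+\Delta)$ is ample on $\B(D)$, and we apply Theorem \ref{thm-intro} to $\epsilon D$. In the second case, write $D\sim_\Q A+G$ with $A$ ample and $G$ effective. Then $(X,\Delta+\epsilon G)$ is klt, and
$$(a+\epsilon)D-(K_X+\Delta+\epsilon G)\sim_\Q aD-(K_X+\Delta)+\epsilon A$$
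is ample on $\B(D)$. We apply Theorem \ref{thm-intro} to $(a+\epsilon)D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-hilbert}]
Since $\B(E)\subset\Supp E$, the ring $R(X,E)$ is finitely generated by Corollary \ref{cor-negative}. The ring of regular functions on $X\setminus\Supp E$ is the union of the spaces $H^0(X,\OO_X(mE))$ in the function field, so it is a quotient of $R(X,E)$. If $X$ is smooth and $E$ is a smooth Fano divisor, we take $\Delta=(1-\epsilon)E$. Then $-(K_X+\Delta)|_E=-K_E+\epsilon E|_E$ is ample for small $\epsilon>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-multi}]
We may assume that $r\geq2$. Choose $m$ such that every $mD_j$ is Cartier and $\Bs|mD_j|\subset W$. Let
$$\pi\colon Z=\mathbb{P}_X\Bigl(\bigoplus_j\OO_X(mD_j)\Bigr)\longrightarrow X$$
be the projective bundle of quotients, with tautological divisor $\xi$. The ring in question is $R(Z,\xi)$, and $\B(\xi)\subset\pi^{-1}(W)$. Let $T$ be the sum of the $r$ coordinate hyperplane subbundles, so that $K_Z+T\sim\pi^*K_X$. For small rational $\epsilon>0$, the boundary $\Delta_Z=\pi^*\Delta+(1-\epsilon)T$ is klt on $\pi^{-1}(U)$, and there we have
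$$\tfrac1m\xi-(K_Z+\Delta_Z)\sim_\Q\tfrac1m\xi-\pi^*(K_U+\Delta)+\epsilon T.$$
A direct sum of ample line bundles is ample, so $\frac1m\xi-\pi^*(K_U+\Delta)$ is ample on $\pi^{-1}(W)$. Hence Theorem \ref{thm-intro} applies to $\frac1m\xi$ when $\epsilon$ is small.
\end{proof}

\section{Examples}\label{sec-examples}

The first example shows that the hypothesis of Theorem \ref{thm-intro} cannot be turned into that of \cite{has-normal} by changing the boundary, even for big divisors on surfaces.

\begin{exam}
Let $f\colon X\to S$ be the blow-up of a point on a smooth projective surface with $K_S$ ample, and let $E$ be the exceptional curve. Put $D=f^*K_S+3E$. Then $\B(D)=E$, and $\frac14D-K_X$ is ample on $E$.

Suppose that $tD\sim_\R K_X+\Delta+A$ with $t>0$, $\Delta\geq0$, and $A$ ample. Pushing forward to $S$ gives $t>1$. Intersecting with $E$ gives $\Delta\cdot E<1-3t<-2$. So the coefficient of $E$ in $\Delta$ exceeds $2$. Thus $\B(D)\subset\Nlc(X,\Delta)$ for every such presentation.
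\end{exam}

The next two classical examples show that ampleness on $\B(D)$ cannot be replaced by nefness.

\begin{exam}
Let $X$ be the blow-up of $\mathbb{P}^2$ at nine very general points on a smooth cubic, and let $C\sim-K_X$ be the birational transform of the cubic. Then $D=C$ is nef, $\B(D)=C$, and $D-K_X$ is numerically trivial on $C$. The divisor $D$ is not semi-ample, and no pullback of it has a good minimal model.
\end{exam}

\begin{exam}[\cite{zariski}]
Take twelve very general points instead of nine, and let $H$ be the pullback of a line. Then $D=H+C$ is nef and big, $\B(D)=C$, and $R(X,D)$ is not finitely generated. The pair $(X,C)$ is lc, and $aD-(K_X+C)$ is numerically trivial on $C$ for every $a$. Hence the second case of Corollary \ref{cor-negative} fails for lc pairs.
\end{exam}

\begin{thebibliography}{BCHM10}

\bibitem[BCHM10]{bchm} C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~M\textsuperscript{c}Kernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. \textbf{23} (2010), no.~2, 405--468.

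\bibitem[BZ16]{bz} C.~Birkar, D.-Q.~Zhang, Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016), 283--331.

\bibitem[F07]{fujino-special} O.~Fujino, Special termination and reduction to pl flips, in \emph{Flips for $3$-folds and $4$-folds}, Oxford University Press, 2007.

\bibitem[F11]{fujino-fund} O.~Fujino, Fundamental theorems for the log minimal model program, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), no.~3, 727--789.

\bibitem[Ft83]{fujita} T.~Fujita, Semipositive line bundles, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{30} (1983), 353--378.

\bibitem[H23]{has-normal} K.~Hashizume, Minimal model program for normal pairs along log canonical locus, arXiv preprint (2023), version of August 2025.

\bibitem[H26]{has-full} K.~Hashizume, Full termination of MMP for klt pairs with big boundaries, preprint (2026), arXiv:2609.33679.

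\bibitem[HH26]{huhuang} Z.~Hu, Z.~Huang, Termination and finiteness of log canonical MMPs with an ample divisor in the boundary, preprint (2026), arXiv:2612.37599.

\bibitem[K91]{kawamata} Y.~Kawamata, On the length of an extremal rational curve, Invent. Math. \textbf{105} (1991), 609--611.

\bibitem[KM98]{km} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics \textbf{134}, Cambridge University Press, 1998.

\bibitem[L04]{lazarsfeld} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Ergeb. Math. Grenzgeb. (3) \textbf{48}, Springer, 2004.

\bibitem[O26]{openai} OpenAI, Minimal models and Mori fibre spaces for generalized log canonical $\Q$-pairs, preprint (2026), github.com/openai/math.

\bibitem[Z62]{zariski} O.~Zariski, The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface, Ann. of Math. (2) \textbf{76} (1962), 560--615.

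\end{thebibliography}

\end{document}
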